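\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RH}{\widetilde{H}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Lcm-lattices of Gorenstein monomial ideals]
{Lcm-lattices and coprimality graphs\\ of Gorenstein monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 13F55, 13H10, 05E40, 06A07}

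\begin{document}

\begin{abstract}
Dorang and McCullough proved that the lcm-lattice of a Gorenstein edge
ideal is coatomic, and left open what happens for arbitrary Gorenstein
monomial ideals. We prove that the lcm-lattice of every such ideal is
coatomic, and we give each of its elements an explicit complement that
is a Betti degree. We show that a monomial ideal is Gorenstein exactly
when each of its Betti degrees, other than the lcm of all generators,
is coprime to some generator. It follows that the minimal free
resolution of a Gorenstein monomial ideal is determined by the graph
that records which generators are coprime. We also characterize the
lcm-lattices of Gorenstein monomial ideals, and prove that each comes
from only one such ideal, up to substituting pairwise coprime monomials
for the variables.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Gasharov, Peeva, and Welker \cite{GPW}, the minimal
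free resolution of a monomial ideal $I$ in $R=\kk[x_1,\dots,x_m]$ is
controlled by the lattice of least common multiples of its generators.
Every finite atomic lattice arises in this way \cite{Phan}, so one
would like to know how algebraic conditions on $I$ restrict the
lattice. Dorang and McCullough \cite{DM} have studied this
systematically. They prove that the lcm-lattice of a Gorenstein edge
ideal is coatomic, and they raise the question of whether the
lcm-lattice of an arbitrary Gorenstein monomial ideal is coatomic and
complemented. Their proof is specific to edge ideals. As they point
out, the duality of the resolution supplies complements only for the
elements of the lattice that carry a nonzero Betti number.

The goal of this paper is to answer their question, and then to
determine exactly which lattices occur. In Theorem~\ref{T:main-1} we
prove that the lcm-lattice of a Gorenstein monomial ideal is coatomic,
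we list its coatoms, and we give a formula for a complement of each
element. Proposition~\ref{P:free} extends the first assertion to the
Stanley--Reisner ideals of all simplicial complexes without free
faces. The mere existence of complements can also be deduced from
classical results: a lattice with nonzero M\"obius number, or with
noncontractible proper part, is complemented \cite{Crapo, BW}. Faridi
\cite{Faridi} noted the relevance of this fact to lcm-lattices.

Our second object of study is the \emph{coprimality graph} $G$ of $I$.
Its vertices are the minimal generators, and two of them are adjacent
when they are coprime. The complementary graph, taken together with the
lcm-lattice, appears in Avramov's work on Poincar\'e series
\cite{Avramov}. For Gorenstein ideals, the Betti numbers can be read
from the graph alone. We show in Theorem~\ref{T:main-2} that $R/I$ is
Gorenstein if and only if all its Betti degrees lie in the ortholattice
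that Lov\'asz \cite{Lovasz} and Walker \cite{Walker} attach to $G$.
Combined with results of Tchernev and Varisco \cite{TV}, this gives
Theorem~\ref{T:main-3}: the graph determines the structure of the
minimal free resolution. We exhibit two Gorenstein ideals with the same
graph whose lcm-lattices are not isomorphic. Finally,
Theorem~\ref{T:when} characterizes the lcm-lattices of Gorenstein
monomial ideals and describes all Gorenstein ideals with a given
lattice.

The proofs are short. Their common source is the observation that the
duality of the resolution sends each Betti degree to an lcm of
generators that is coprime to it.

\section{Preliminaries}

Throughout, $\kk$ is a field, homology has coefficients in $\kk$, and
$I$ is a proper nonzero monomial ideal of $R=\kk[x_1,\dots,x_m]$. We
call $I$ \emph{Gorenstein} when $R/I$ is. We write $A$ for the set of
minimal monomial generators of $I$, and $t$ for their least common
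multiple. Monomials are identified with their multidegrees.

The \emph{lcm-lattice} $\cL=\cL(I)$ consists of the least common
multiples of the subsets of $A$, ordered by divisibility. Its smallest
element is $1$ and its largest is $t$. For $u\in\cL$ we put
\[
A_u=\{p\in A \mid p \text{ divides } u\},
\]
so that $u=\lcm A_u$. The join of $u$ and $v$ is $\lcm(u,v)$, and their
meet is $\lcm(A_u\cap A_v)$. Thus $u$ and $v$ are \emph{complements}
when $\lcm(u,v)=t$ and no generator divides both. A finite lattice is
\emph{atomic} if each element is a join of atoms, \emph{coatomic} if
each element is a meet of coatoms, and \emph{complemented} if each
element has a complement. The homology of a poset is that of its order
complex. In particular the empty poset has $\RH_{-1}=\kk$.

Let $\beta_{i,u}=\dim_\kk\Tor_i^R(R/I,\kk)_u$. The set of \emph{Betti
degrees} is
\[
\cB=\cB(I)=\{u\mid \beta_{i,u}\ne0 \text{ for some } i\}.
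\]
It contains $1$ and every element of $A$. We need two results on how
it is computed.

\begin{theorem}[{\cite[Theorem 2.1]{GPW}}]\label{T:GPW}
We have $\cB\subseteq\cL$. For $1\ne u\in\cL$, the number $\beta_{i,u}$
is the dimension of $\RH_{i-2}$ of the open interval $(1,u)$ in $\cL$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 5.2 and 5.3]{TV}}]\label{T:TV}
Let $\cP$ be a set of monomials of $I$ that contains
$\cB\setminus\{1\}$, ordered by divisibility.

\textup{(a)} For $u\in\cP$ we have
$\beta_{i,u}=\dim_\kk\RH_{i-2}(\cP_{<u})$.

\textup{(b)} Let $J$ be a monomial ideal in another polynomial ring
over $\kk$, let $\cP'$ be a set of monomials of $J$ containing
$\cB(J)\setminus\{1\}$, and let $f\colon\cP\to\cP'$ be an isomorphism
of posets. Then relabeling a minimal multigraded free resolution of $I$
along $f$ gives a minimal free resolution of $J$.
\end{theorem}

Here \emph{relabeling} means that a basis element of degree $u$ is
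given degree $f(u)$. The scalars in the differentials are kept, and
their monomial factors are changed to match the new degrees.

Polarization replaces $x_i^e$ by $x_{i,1}\cdots x_{i,e}$. It preserves
the Gorenstein property \cite[Corollary 1.6.3]{HH}. It commutes with
least common multiples, so it identifies the two lcm-lattices and, by
Theorem~\ref{T:GPW}, the two sets of Betti degrees. Moreover, two
monomials are coprime if and only if their polarizations are.

When $I$ is squarefree we discard the variables that do not divide $t$,
write $V$ for the set of those that remain, and identify squarefree
monomials with subsets of $V$. The \emph{Stanley--Reisner complex}
$\Delta$ consists of the subsets of $V$ that contain no generator. If
$|V|=m$, then Hochster's formula for local cohomology
\cite[Theorem II.4.1]{Stanley} and local duality give
\begin{equation}\label{E:Hochster}
\dim_\kk\Ext^i_R(R/I,R)_{-(V\setminus\sigma)}
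=\dim_\kk\RH_{m-i-|\sigma|-1}(\lk_\Delta\sigma)
\end{equation}
for each face $\sigma$ of $\Delta$, where $V\setminus\sigma$ stands for
its indicator vector. Finally, $R/I$ is Gorenstein if the link of every
face, including the empty one, has the homology of a sphere whose
dimension is that of the link \cite[Theorem II.5.1]{Stanley}.

\section{Betti degrees and duality}

This section collects three lemmas. The first is the self-duality of a
Gorenstein resolution, in the form in which we use it.

\begin{lemma}\label{L:duality}
Let $I$ be Gorenstein of height $c$, and let $u\in\cB$.

\textup{(a)} The monomial $t/u$ lies in $\cB$, and
$\beta_{i,u}=\beta_{c-i,t/u}$ for all $i$.

\textup{(b)} The monomials $u$ and $t/u$ are coprime.
\end{lemma}

\begin{proof}
(a) The minimal multigraded resolution $F$ of $R/I$ has length $c$, and
$F_c$ is generated by one element, of degree $s$ say. The complex
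$\Hom(F,R(-s))$ is a minimal resolution of $\Ext^c_R(R/I,R(-s))$. Up to
a shift this is the canonical module of $R/I$, and it is generated in
degree zero, so it is isomorphic to $R/I$. Hence every $u\in\cB$
divides $s$, and $\beta_{i,u}=\beta_{c-i,s/u}$. As $A\subseteq\cB$, the
monomial $t$ divides $s$. As $s\in\cL$, we get $s=t$.

(b) Apply (a) to the polarization of $I$. It shows that the complement
of the polarization of $u$ in the polarization of $t$ is itself the
polarization of some $y\in\cL$. Then $uy=t$. The polarizations of $u$
and $y$ are coprime, hence so are $u$ and $y$.
\end{proof}

The next lemma holds for every monomial ideal. It is the homological
form of Weisner's theorem on M\"obius functions, and we include a proof
for convenience.

\begin{lemma}\label{L:Weisner}
Let $y\in\cB$ and $p\in A_y$. Then there is $y'\in\cB$ with $y'\ne y$
and $\lcm(y',p)=y$.
\end{lemma}

\begin{proof}
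Fix a homogeneous basis of the minimal resolution $F$ of $R/I$, and let
$w\in\cL$ be divisible by $p$. The strand of $F$ in degree $w$ has a
$\kk$-basis indexed by the basis elements whose degree divides $w$. It
is exact because $w\in I$.

Sort these basis elements by the value of $\lcm(u,p)$, where $u$ is the
degree. A linear extension of the interval $[p,w]$ then filters the
strand by subcomplexes. There is one subquotient $C(v)$ for each
$v\in[p,w]$. It is spanned by the basis elements with $\lcm(u,p)=v$,
and it does not depend on $w$. By induction on $w$, every $C(w)$ is
exact.

The complex $C(y)$ is nonzero since $y\in\cB$. If all its basis
elements had degree $y$, then its differential would vanish by the
minimality of $F$, and it would not be exact.
\end{proof}

\begin{definition}
We call $I$ \emph{uniform} if $p$ and $t/p$ are coprime for every
$p\in A$. For a variable $v$ dividing $t$ we set
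\[
K_v=\{p\in A\mid v\text{ divides }p\}.
\]
Two such variables are \emph{equivalent} if they have the same set
$K_v$, and $[v]$ denotes the class of $v$.
\end{definition}

Squarefree ideals are uniform, and so are Gorenstein ideals by
Lemma~\ref{L:duality}(b). In a uniform ideal, a variable that divides a
generator does so with the same exponent as in $t$. We may therefore
identify each element of $\cL$ with its support, a subset of the set
$V$ of variables dividing $t$.

\begin{lemma}\label{L:antichain}
Let $I$ be uniform, and suppose that $K_u\subseteq K_v$ implies
$K_u=K_v$ for all $u,v\in V$. Then the coatoms of $\cL$ are the sets
$V\setminus[v]$, and $\cL$ is coatomic.
\end{lemma}

\begin{proof}
Every generator is a union of equivalence classes, hence so is every
element of $\cL$. If $u\notin[v]$, then $K_u\not\subseteq K_v$, so some
generator contains $u$ and avoids $[v]$. Thus $V\setminus[v]$ is a
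union of generators and belongs to $\cL$. It misses only one class, so
it is a coatom.

Each $w\in\cL$ is the intersection of the sets $V\setminus[v]$ with
$v\notin w$, and is therefore their meet. In particular there are no
other coatoms.
\end{proof}

\section{The coprimality graph}

We now recall the lattice associated with a graph in
\cite{Lovasz, Walker}, and place it inside the lcm-lattice.

\begin{definition}
The \emph{coprimality graph} $G=G(I)$ has vertex set $A$, with two
generators adjacent when they are coprime. For $X\subseteq A$, let
$X^\perp$ be the set of vertices adjacent to every element of $X$. A
subset of $A$ is \emph{closed} if it has the form $Y^\perp$. We write
$\cQ(G)$ for the set of closed subsets, ordered by inclusion.
\end{definition}

The map $X\mapsto X^\perp$ reverses inclusions. We have
$X\subseteq X^{\perp\perp}$, with equality exactly when $X$ is closed.
Intersections of closed sets are closed. Since $G$ has no loops,
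$X\cap X^\perp=\emptyset$. Thus $\cQ(G)$ is an orthocomplemented
lattice with smallest element $\emptyset$ and largest element $A$.

\begin{lemma}\label{L:embedding}
If $X$ is closed, then $A_{\lcm X}=X$. Hence $X\mapsto\lcm X$ is an
isomorphism of $\cQ(G)$ onto a subposet of $\cL$.
\end{lemma}

\begin{proof}
Write $X=Y^\perp$. Then $\lcm X$ is coprime to every element of $Y$,
and so is any generator that divides it.
\end{proof}

For a nonempty closed set $X$, consider the simplicial complex
\[
N_X(G)=\{Y\subseteq X\mid Y^\perp\ne X^\perp\}.
\]
Its faces are the subsets of $X$ that have a common neighbor outside
$X^\perp$. For $X=A$ it is Lov\'asz's \emph{neighborhood complex}
$N(G)$.

\begin{lemma}\label{L:interval}
The complex $N_X(G)$ is homotopy equivalent to the open interval
$(\emptyset,X)$ in $\cQ(G)$.
\end{lemma}

\begin{proof}
The map $Y\mapsto Y^{\perp\perp}$ does not change $Y^\perp$, and it
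sends subsets of $X$ to subsets of $X$. It is therefore a closure
operator on the poset of nonempty faces of $N_X(G)$. Its image is
$(\emptyset,X)$. A finite poset is homotopy equivalent to its image
under a closure operator \cite[Corollary 10.12]{Bjorner}.
\end{proof}

\section{Main results}

We begin with the answer to the question of Dorang and McCullough.

\begin{theorem}\label{T:main-1}
Let $I$ be a Gorenstein monomial ideal.

\textup{(a)} The lattice $\cL$ is coatomic. Its coatoms are the
elements with support $V\setminus[v]$, one for each class of equivalent
variables.

\textup{(b)} The lattice $\cL$ is complemented. More precisely, let
$q\in\cL$, and let $u$ be maximal among the Betti degrees that divide
$q$. Then the Betti degree $t/u$ is a complement of $q$.
\end{theorem}

\begin{proof}
(a) Since $I$ is uniform, it suffices to verify the hypothesis of
Lemma~\ref{L:antichain}. Suppose that $K_u\subsetneq K_v$, and choose
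$p\in K_v\setminus K_u$. By Lemma~\ref{L:duality}, the monomial $t/p$
lies in $\cL$ and is coprime to $p$. It is thus divisible by $u$ and
not by $v$. As $t/p$ is an lcm of generators, one of them lies in
$K_u\setminus K_v$. This is a contradiction.

(b) Such a $u$ exists because $1\in\cB$. Put $y=t/u$. By
Lemma~\ref{L:duality} we have $y\in\cB$ and $\lcm(u,y)=t$, so
$\lcm(q,y)=t$.

Suppose that a generator $p$ divides both $q$ and $y$.
Lemma~\ref{L:Weisner} gives $y'\in\cB$ with $y'\ne y$ and
$\lcm(y',p)=y$. The monomial $z=y/y'$ is not $1$. It divides $p$, hence
$q$. It also divides $y$, hence is coprime to $u$. Therefore $uz$
divides $q$. But $uz=t/y'$ is a Betti degree by
Lemma~\ref{L:duality}, which contradicts the maximality of $u$.
\end{proof}

Part (a) has a purely combinatorial extension. It applies, for example,
to all pseudomanifolds without boundary.

\begin{proposition}\label{P:free}
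Let $I$ be squarefree. Suppose that for every facet $\sigma$ of
$\Delta$ and every $u\in\sigma$, the face $\sigma\setminus\{u\}$ lies
in a second facet. Then $\cL$ is coatomic.
\end{proposition}

\begin{proof}
Again we verify the hypothesis of Lemma~\ref{L:antichain}. Suppose that
$K_u\subsetneq K_v$, and choose $p\in K_v\setminus K_u$. Every minimal
nonface containing $u$ contains $v$, so every facet avoiding $v$
contains $u$. A facet that contains $p\setminus\{v\}$ avoids $v$, and
hence contains $u$.

Let $\sigma$ be such a facet, and let $\sigma'$ be a second facet
containing $\sigma\setminus\{u\}$. Since $u\notin p$, the facet
$\sigma'$ contains $p\setminus\{v\}$ as well. Thus $u\in\sigma'$ and
$\sigma\subseteq\sigma'$, a contradiction.
\end{proof}

Next we show that the Gorenstein property can be recognized from the
Betti degrees and the graph. No Cohen--Macaulay hypothesis is needed.
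The implication from (c) to (a) is an algebraic version of the
recognition of homology spheres by the acyclicity of the complements of
their faces, which we regard as folklore.

\begin{theorem}\label{T:main-2}
The following conditions on a monomial ideal $I$ are equivalent.
\begin{enumerate}
\item[(a)] The ideal $I$ is Gorenstein.
\item[(b)] For every $u\in\cB$ the set $A_u$ is closed in $G$.
\item[(c)] Every $u\in\cB\setminus\{t\}$ is coprime to some minimal
generator of $I$.
\end{enumerate}
When they hold, $A_u^\perp=A_{t/u}$ for all $u\in\cB$.
\end{theorem}

\begin{proof}
Assume (a), and let $u\in\cB$. By Lemma~\ref{L:duality}, the monomial
$t/u$ lies in $\cB$ and is coprime to $u$. A generator lies in
$A_u^\perp$ exactly when it is coprime to $\lcm A_u=u$. Since every
generator divides $t=u\cdot(t/u)$, this happens exactly when it divides
$t/u$. Thus $A_u^\perp=A_{t/u}$. Exchanging $u$ and $t/u$ gives
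$A_u=A_{t/u}^\perp$, which proves (b) and the last assertion.

Assume (b), and let $u\in\cB\setminus\{t\}$. Write $A_u=Y^\perp$. As
$A_u\ne A$, the set $Y$ is nonempty. Any of its elements is coprime to
$u$, which proves (c).

Assume (c). After polarizing and discarding unused variables, we may
take $I$ to be squarefree with $t=x_1\cdots x_m$. Let $F$ be the
minimal resolution of $R/I$, and let $\sigma$ be a face of $\Delta$.
The strand of $\Hom(F,R)$ in degree $-(V\setminus\sigma)$ has a basis
indexed by those basis elements of $F$ whose degree $u$ contains
$V\setminus\sigma$. If such a $u$ were different from $V$, then (c)
would give a generator contained in $V\setminus u\subseteq\sigma$. This
is impossible because $\sigma$ is a face.

So only basis elements of degree $t$ occur, and the differential of the
strand vanishes by minimality. Now \eqref{E:Hochster} gives
\[
\dim_\kk\RH_{m-i-|\sigma|-1}(\lk_\Delta\sigma)=\beta_{i,t}
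\qquad\text{for all $i$ and all $\sigma\in\Delta$.}
\]
If $\sigma$ is a facet, the left side is $1$ for $i=m-|\sigma|$ and $0$
otherwise. The right side does not depend on $\sigma$. Hence all facets
have the same size $d$, and $\beta_{i,t}$ is $1$ for $i=m-d$ and $0$
otherwise. For an arbitrary face $\sigma$ the same equality then says
that $\lk_\Delta\sigma$ has the homology of a sphere of dimension
$d-|\sigma|-1$. This is the dimension of the link, so $I$ is
Gorenstein.
\end{proof}

We can now dispense with the lcm-lattice in computing the resolution.
Recall from \cite[Section 6]{TV} that the \emph{Betti lattice} of $I$
consists of all intersections of sets $A_u$ with
$u\in\cB\setminus\{1\}$.

\begin{theorem}\label{T:main-3}
Let $I$ be a Gorenstein monomial ideal with coprimality graph $G$.

\textup{(a)} Every Betti degree has the form $\lcm X$ for a unique
$X\in\cQ(G)$. For every nonempty $X\in\cQ(G)$ we have
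\[
\beta_{i,\lcm X}=\dim_\kk\RH_{i-2}\bigl(N_X(G)\bigr).
\]

\textup{(b)} Let $J$ be another Gorenstein monomial ideal over $\kk$,
and let $\varphi\colon G\to G(J)$ be an isomorphism of graphs. Then
relabeling a minimal free resolution of $I$ along
$\lcm X\mapsto\lcm\varphi(X)$ gives a minimal free resolution of $J$.

\textup{(c)} If $I$ is not principal, then its Betti lattice is
$\cQ(G)$. In particular, the Betti lattice is orthocomplemented.
\end{theorem}

\begin{proof}
Let $\cP=\{\lcm X\mid\emptyset\ne X\in\cQ(G)\}$. By
Lemma~\ref{L:embedding}, this is a poset of monomials of $I$ isomorphic
to $\cQ(G)\setminus\{\emptyset\}$. By Theorem~\ref{T:main-2} it
contains $\cB\setminus\{1\}$. Part (a) now follows from
Theorem~\ref{T:TV}(a) and Lemma~\ref{L:interval}.

Define $\cP'$ in the same way for $J$. The map in (b) is an isomorphism
$\cP\to\cP'$, so Theorem~\ref{T:TV}(b) applies.

For (c), each $A_u$ with $u\in\cB$ is closed, so the Betti lattice is
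contained in $\cQ(G)$. Conversely, every closed set is an intersection
of sets $\{p\}^\perp=A_{t/p}$ with $p\in A$. Each $t/p$ lies in $\cB$,
and differs from $1$ because $I$ is not principal.
\end{proof}

\begin{corollary}\label{C:sphere}
If $I$ is Gorenstein of height $c$, then $N(G)$ has the homology of a
sphere of dimension $c-2$. The height and the total Betti numbers of a
Gorenstein monomial ideal over $\kk$ depend only on its coprimality
graph.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:duality} we have $\beta_{i,t}=\beta_{c-i,1}$, which is
$1$ for $i=c$ and $0$ otherwise. Apply Theorem~\ref{T:main-3}(a) with
$X=A$ for the first assertion, and with all $X$ for the second.
\end{proof}

For the boundary of a cyclic polytope of even dimension, $G$ is a
stable Kneser graph. In that case Bj\"orner and de Longueville
\cite{BdL} proved the stronger statement that $N(G)$ is homotopy
equivalent to a sphere.

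\begin{example}\label{X:hexagon}
The Stanley--Reisner ideal of a hexagon is
\[
I=(x_1x_3,\ x_3x_5,\ x_1x_5,\ x_2x_4,\ x_4x_6,\ x_2x_6,\
x_1x_4,\ x_2x_5,\ x_3x_6).
\]
Let $J$ be obtained by multiplying the first three generators by a new
variable $z$. Then $J$ is the Stanley--Reisner ideal of a $2$-sphere.
To see this, take the boundary of the tetrahedron on $z,x_1,x_3,x_5$,
and subdivide its three triangles through $z$ by new vertices
$x_2,x_4,x_6$. Thus both ideals are Gorenstein over every field.

No two of the first three generators of $I$ are coprime, so
$G(I)\cong G(J)$. Hence the minimal resolutions of $I$ and $J$ are
relabelings of each other. On the other hand, neither ideal has two
equivalent variables. By Theorem~\ref{T:main-1}, the lattice $\cL(I)$
has six coatoms and $\cL(J)$ has seven, so the two are not isomorphic.
Each has nine atoms. Thus, in contrast with the Betti lattice, the
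lcm-lattice of a Gorenstein ideal need not be self-dual.
\end{example}

\begin{example}
The ideal $I=(x_1x_3,\ x_1x_4,\ x_2x_4)$ is Cohen--Macaulay and level.
Its lcm-lattice has coatoms $x_1x_3x_4$ and $x_1x_2x_4$. Their meet
$x_1x_4$ is not the smallest element, and it has no complement. So both
parts of Theorem~\ref{T:main-1} fail for level ideals.

The same lattice is the interval below $x_1x_2x_3x_4$ in the
lcm-lattice of the Stanley--Reisner ideal of a pentagon. Hence
``complemented'' cannot be strengthened to ``relatively complemented''
in Theorem~\ref{T:main-1}.
\end{example}

\section{When is a lattice the lcm-lattice of a Gorenstein ideal?}

Let $L$ be a finite atomic and coatomic lattice with smallest element
$\hat0$ and largest element $\hat1\ne\hat0$, and let $C$ be its set of
coatoms. Choose pairwise coprime monomials $z_c\ne1$, one for each
$c\in C$, in some polynomial ring over $\kk$. For $x\in L$ put
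\[
\ell(x)=\prod_{c\in C,\ c\not\ge x}z_c,
\]
and let $I(L,z)$ be the ideal generated by the monomials $\ell(p)$,
where $p$ runs over the atoms of $L$. When the $z_c$ are distinct
variables, this is Phan's minimal ideal of $L$ \cite{Phan}.

\begin{lemma}\label{L:labeling}
The map $\ell$ is an isomorphism of $L$ onto the lcm-lattice of
$I(L,z)$. Moreover, $\ell(x)$ and $\ell(y)$ are coprime if and only if
every coatom lies above $x$ or above $y$.
\end{lemma}

\begin{proof}
A coatom lies above $x\vee y$ exactly when it lies above both $x$ and
$y$, so $\ell$ takes joins to least common multiples. The monomial
$\ell(x)$ divides $\ell(y)$ exactly when every coatom above $y$ lies
above $x$. Since $L$ is coatomic, this means that $x\le y$. Hence the
$\ell(p)$ are the minimal generators of a proper ideal. Since $L$ is
atomic, their least common multiples form the image of $\ell$. The last
assertion holds because the $z_c$ are pairwise coprime and different
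from $1$.
\end{proof}

\begin{theorem}\label{T:when}
Let $L$ be a finite lattice with at least two elements. Then $L$ is
isomorphic to the lcm-lattice of a Gorenstein monomial ideal over $\kk$
if and only if it is atomic, is coatomic, and satisfies the following
condition.
\begin{itemize}
\item[$(*)$] For every $x\in L\setminus\{\hat0,\hat1\}$ such that the
open interval $(\hat0,x)$ has nonzero reduced homology over $\kk$,
there is an atom $p$ such that every coatom lies above $x$ or above
$p$.
\end{itemize}
In that case, the Gorenstein monomial ideals over $\kk$ with
lcm-lattice isomorphic to $L$ are precisely the ideals $I(L,z)$.
\end{theorem}

\begin{proof}
Suppose first that $L$ is atomic and coatomic. By
Lemma~\ref{L:labeling} and Theorem~\ref{T:GPW}, condition $(*)$ says
that every Betti degree of $I(L,z)$ other than $1$ and $\ell(\hat1)$ is
coprime to a generator. The Betti degree $1$ is always coprime to a
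generator. So by Theorem~\ref{T:main-2}, for any choice of $z$, the
ideal $I(L,z)$ is Gorenstein if and only if $(*)$ holds.

Now let $I$ be Gorenstein, and identify $L$ with $\cL(I)$. This lattice
is atomic, and it is coatomic by Theorem~\ref{T:main-1}. For a coatom
$c$ put $z_c=t/c$. By the same theorem, $z_c$ is the part of $t$
supported on one class of equivalent variables, and each class occurs
exactly once. Hence the $z_c$ are pairwise coprime and different from
$1$.

Since $I$ is uniform, each $u\in L$ is the product of those $z_c$ whose
class lies in its support. These are the $z_c$ with $u\not\le c$. Thus
$\ell(u)=u$ for all $u$, and $I=I(L,z)$. The first paragraph now shows
that $(*)$ holds.
\end{proof}

In particular, the lcm-lattice of a Gorenstein monomial ideal
determines its coprimality graph, while Example~\ref{X:hexagon} shows
that the graph does not determine the lattice. We do not know a
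characterization of the graphs that arise. Nor do we know whether the
complex $N(G)$ in Corollary~\ref{C:sphere} is homotopy equivalent to a
sphere whenever $\Delta$ is a triangulated sphere.

\end{document}
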